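\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\relint}{relint}

\title{The structure of local minimizers of the Mahler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a symmetric polytope in $\R^n$ which locally minimizes the volume product is either a parallelotope or has $n$ affinely independent non-simple vertices in each facet. This improves a theorem of Guberman, and the number $n$ is optimal.
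We also characterize the symmetric convex bodies near which the volume product grows linearly in the Banach--Mazur distance.
As a consequence, every dimension $n\ge4$ contains strict local minimizers, among all symmetric convex bodies, that are not Hanner polytopes.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Mahler's conjecture concerns the global minimum of the volume product $\Vol(K)\cdot\Vol(K^\circ)$, and attempts to prove it by deforming $K$ lead to the study of local minima.
In this paper, we bring a theorem of Guberman~\cite{Gub} on the facets of local minimizers to its optimal form.
To show that it is optimal we need new local minimizers, and we obtain them from an exact first-order criterion.
The present section reviews earlier work and states our results, Theorems~\ref{thm:structure}, \ref{thm:examples} and~\ref{thm:criterion}.
Section~\ref{sec:preliminaries} develops the tools, of which the most important are Lemma~\ref{lem:limits} and Proposition~\ref{prop:truncated}.
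The three theorems are then proved in Section~\ref{sec:proofs}.

\subsection{Mahler's Conjecture}

A \textbf{convex body} is a compact convex subset of $\R^n$ with interior points, and it is \textbf{symmetric} if $K=-K$.
The dual body and the volume product (or Mahler product) of a symmetric convex body are
\[
K^\circ=\{y\in\R^n \mid \ip{x,y}\le1 \text{ for all } x\in K\},\qquad \cP(K)=\Vol(K)\cdot\Vol(K^\circ).
\]
The quantity $n!\,\cP(K)/4^n$ is invariant under invertible linear maps and duality, and is multiplicative under Cartesian products.
It therefore equals $1$ on the \textbf{Hanner polytopes}, which are built from segments by these operations.
The symmetric Mahler conjecture~\cite{Mah} says that $\cP(K)\ge4^n/n!$, and that Hanner polytopes are the only cases of equality.

In 1987, Bourgain and Milman~\cite{BM} obtained the inequality with a loss of $c^n$.
Dimension three was settled by Iriyeh and Shibata~\cite{IS}, and in May 2026 Chen, Li, Xi and Xu~\cite{CLXX1,CLXX2} gave another proof, based on shadow systems.
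In October 2026, OpenAI~\cite{OAI} announced a proof in all dimensions, including the equality cases.
That statement concerns global minimizers only, and we make no use of it.

For local questions, write $\|\cdot\|_K$ for the norm with unit ball $K$, and put
\[
\rho(K,L)=\max_{x\ne0}\left|\log\frac{\|x\|_L}{\|x\|_K}\right|,\qquad d(K,L)=\min_{T\in GL_n}\rho(TK,L).
\]
The metric $\rho$ induces the Hausdorff topology, and $e^{2d}$ is the Banach--Mazur distance.
We call $K$ a \textbf{sharp local minimizer} in a class of bodies if there is $c>0$ such that
\begin{equation}\label{eq:sharp}
\cP(L)\ge\bigl(1+c\,d(K,L)\bigr)\cP(K)
\end{equation}
for all $L$ in the class that are close enough to $K$. A \textbf{local minimizer} is defined in the same way with $c=0$.

In 2010, Nazarov, Petrov, Ryabogin and Zvavitch~\cite{NPRZ} showed that the cube is a sharp local minimizer among symmetric convex bodies, and in 2014 Kim~\cite{Kim} extended this to all Hanner polytopes.
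In the other direction, Reisner, Sch\"utt and Werner~\cite{RSW} showed that a local minimizer has no point of positive Gaussian curvature; see also~\cite{HHL}.
In August 2026, Guberman~\cite[Theorem 1.3]{Gub} considered local minimizers among symmetric polytopes with at most $l$ vertices, and proved that either such a polytope is a linear image of the cube, or each of its facets has at least $n-1$ non-simple vertices.
Here a vertex is \textbf{non-simple} if it has degree at least $n+1$, or equivalently, if it lies in more than $n$ facets.
Our first result strengthens this.

\begin{theorem}\label{thm:structure}
Let $K\subset\R^n$ be a symmetric polytope which is a local minimizer among the symmetric polytopes combinatorially equivalent to it. (This holds, in particular, for a local minimizer among symmetric polytopes with at most $l$ vertices, or with at most $l$ facets.) Then one of the following holds:
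\begin{enumerate}
\item Each facet of $K$ contains $n$ affinely independent non-simple vertices.
\item $K$ is a linear image of $[-1,1]^n$.
\end{enumerate}
\end{theorem}

The cross-polytope shows that $n$ cannot be replaced by $n+1$.
One might still hope that it is an isolated exception, or even that all local minimizers are Hanner polytopes.
For polytopes of dimension $n\le3$ the latter is true, by Theorem~\ref{thm:structure} when $n=2$ and by~\cite[Sections 4--5]{CLXX2} when $n=3$.
Both hopes fail in every higher dimension. Let
\[
Q_n=\{x\in[-1,1]^n \mid |x_1+\dots+x_n|\le n-2\}
\]
be the convex hull of all the vertices of the cube but two opposite ones.

\begin{theorem}\label{thm:examples}
Let $n\ge4$.
\begin{enumerate}
\item $Q_n$ is a sharp local minimizer among symmetric polytopes with at most $2^n-2$ vertices, and $\cP(Q_n)>4^n/n!$. Only $2n$ of its $2^n-2$ vertices are non-simple, and every facet contains exactly $n$ of them.
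\item Among all symmetric convex bodies, $Q_4$ and $Q_5$ are sharp local minimizers, while $Q_n$ is not a local minimizer for $n\ge6$.
\item For $1\le k\le n/4$, the polytope $(Q_4)^k\times[-1,1]^{n-4k}$ is a sharp local minimizer among all symmetric convex bodies in $\R^n$. Its volume product is $(33/32)^k\cdot4^n/n!$.
\end{enumerate}
\end{theorem}

Thus a local minimum can exceed Mahler's bound by a factor exponential in $n$.
To the best of our knowledge, no local minimizers other than Hanner polytopes were previously known in the symmetric setting.
The polytope $Q_4$ itself is not new: Sanyal, Werner and Ziegler~\cite{SWZ} used it to disprove a conjecture of Kalai on flag vectors.

\subsection{Balanced Polytopes}

The \textbf{cone measure} of a symmetric convex body $K$ is the probability measure on $\partial K$ given by $\sigma_K(S)=\Vol([0,1]\cdot S)/\Vol(K)$.
When $K$ is a polytope, we write $V(K)$ for its vertex set. The facets of $K$ and $K^\circ$ are
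\[
F_u=\{x\in K\mid\ip{x,u}=1\},\qquad G_v=\{y\in K^\circ\mid\ip{v,y}=1\},
\]
for $u\in V(K^\circ)$ and $v\in V(K)$. The set of incidences is
\[
I(K)=\{(v,u)\in V(K)\times V(K^\circ)\mid\ip{v,u}=1\}.
\]
Real weights $(m_v)_{v\in V(F)}$ \textbf{dominate} a facet $F$ of $K$ if
\begin{equation}\label{eq:dominate}
\int_F g\,d\sigma_K\le\sum_{v\in V(F)}m_v\,g(v)
\end{equation}
for every continuous convex $g:F\to\R$. The domination is \textbf{strict} if equality holds only for affine $g$.
The weights \textbf{represent} $F$ if~\eqref{eq:dominate} is an equality for all affine $g$, which is weaker than domination.
For facets of $K^\circ$, these notions refer to $\sigma_{K^\circ}$.

\begin{definition}
A symmetric polytope $K$ is \textbf{balanced} if there is an even function $\mu:I(K)\to\R$ such that $\mu(\cdot,u)$ dominates $F_u$ for all $u$, and $\mu(v,\cdot)$ dominates $G_v$ for all $v$.
It is \textbf{half-balanced} if this holds with $\mu(v,\cdot)$ only required to represent $G_v$.
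We add the word \textbf{strictly} when all the required dominations are strict.
\end{definition}

\begin{definition}
A \textbf{flex} of $K$ is a pair of odd maps $a:V(K)\to\R^n$ and $b:V(K^\circ)\to\R^n$ such that
\[
\ip{a_v,u}+\ip{v,b_u}=0\qquad\text{for all }(v,u)\in I(K).
\]
The polytope is \textbf{rigid} if each flex has the form $a_v=Av$, $b_u=-A^Tu$ for a matrix $A$.
\end{definition}

A flex is a motion of the vertices and facets that preserves all incidences to first order.
Our last result describes the sharp local minimizers completely.

\begin{theorem}\label{thm:criterion}
Let $K\subset\R^n$ be a symmetric convex body.
\begin{enumerate}
\item $K$ is a sharp local minimizer among all symmetric convex bodies if and only if it is a rigid, strictly balanced polytope. Every polytope that is a local minimizer in this class is balanced.
\item Suppose $K$ is a polytope with exactly $l$ vertices. It is a sharp local minimizer among symmetric polytopes with at most $l$ vertices if and only if it is rigid and strictly half-balanced. If it is a local minimizer in this class, it is half-balanced.
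\end{enumerate}
\end{theorem}

We do not know whether there are local minimizers that are not sharp.

\section{Preliminary facts}\label{sec:preliminaries}

\subsection{Duality}

We collect here a few standard facts.
The norm $\|\cdot\|_{L^\circ}$ is the support function of $L$, and $\rho(K^\circ,L^\circ)=\rho(K,L)$.
In polar coordinates, $\Vol(L)=\Vol(K)\int\|x\|_L^{-n}\,d\sigma_K(x)$. Applying this to $L$ and to $L^\circ$ gives, as $L\to K$,
\begin{equation}\label{eq:variation}
\frac{\cP(L)}{\cP(K)}=1-n\int(\|x\|_L-1)\,d\sigma_K-n\int(\|y\|_{L^\circ}-1)\,d\sigma_{K^\circ}+O\bigl(\rho(K,L)^2\bigr).
\end{equation}

A facet of a symmetric polytope spans a hyperplane that misses the origin. Hence every affine function on it is the restriction of a unique linear function, and points of it are affinely independent exactly when they are linearly independent.
It also follows that each of the two maps in a flex determines the other. To prove rigidity, it is thus enough to show that one of them is linear.
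Finally, a vertex $v$ of $K$ is simple exactly when $G_v$ is a simplex.

\subsection{Perturbations of convex bodies}

The goal of this section is to determine which first-order changes of the two norms in~\eqref{eq:variation} are possible.
We first show that the optimal linear map in $d(K,L)$ can be linearized.

\begin{lemma}\label{lem:linear}
Let $K$ and $L_j$ be symmetric convex bodies with $\rho(K,L_j)=O(\eps_j)$, where $0<\eps_j\to0$. Then there is a matrix $A$ such that, along a subsequence,
\[
\rho\bigl((\Id+\eps_jA)K,L_j\bigr)=d(K,L_j)+o(\eps_j).
\]
\end{lemma}

\begin{proof}
The maps $T$ with $\rho(TK,L_j)=d(K,L_j)$ form a compact set, invariant under right multiplication by the group $\Gamma=\{S\mid SK=K\}$.
Choose $T_j$ in this set with $s_j=\|T_j-\Id\|$ minimal.
Since $\rho(T_jK,K)\le2\rho(K,L_j)=O(\eps_j)$, the sequence $T_j$ is bounded and its limit points lie in $\Gamma$. By minimality, $s_j\to0$.
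If $s_j=O(\eps_j)$, any limit point $A$ of $(T_j-\Id)/\eps_j$ will do.

Otherwise, along a subsequence, $\eps_j=o(s_j)$ and $(T_j-\Id)/s_j\to B$.
Then $\|T_jx\|_K=\|x\|_K+o(s_j)$, so at every point $x$ where $\|\cdot\|_K$ is differentiable, its derivative in the direction $Bx$ vanishes.
By Fubini's theorem, the locally Lipschitz function $t\mapsto\|e^{tB}x\|_K$ is constant for almost every $x$, and hence for every $x$.
Thus $e^{tB}\in\Gamma$. But $T_je^{-s_jB}=\Id+o(s_j)$, contradicting the minimality of $s_j$.
\end{proof}

For the rest of Section~\ref{sec:preliminaries}, $K$ is a symmetric polytope.
The next lemma gives one constraint for each incidence.
As in~\cite{NPRZ,Kim}, we pair contact points of a nearby body with contact points of its dual. In contrast to those papers, faces of intermediate dimension play no role.

\begin{lemma}\label{lem:limits}
Let $L_j$ be symmetric convex bodies with $0<\eps_j=\rho(K,L_j)\to0$. After passing to a subsequence, there are continuous convex functions $g_u:F_u\to\R$ and $h_v:G_v\to\R$ with the following properties.
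\begin{enumerate}
\item $(\|\cdot\|_{L_j}-1)/\eps_j\to g_u$ on $\relint F_u$ and $(\|\cdot\|_{L_j^\circ}-1)/\eps_j\to h_v$ on $\relint G_v$, pointwise and boundedly.
\item $g_u(v)+h_v(u)\le0$ for all $(v,u)\in I(K)$.
\item If $g_u=\ip{\cdot,b}$, then $L_j^\circ$ contains a point $u+\eps_jb+o(\eps_j)$. If $h_v=\ip{a,\cdot}$, then $L_j$ contains a point $v+\eps_ja+o(\eps_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotients in \textit{(i)} are convex on each facet, and for large $j$ they take values in $[-2,2]$.
A subsequence therefore converges on the relative interior of every facet~\cite[Theorem 10.9]{Roc}.
A bounded convex function on the relative interior of a polytope extends continuously to the polytope~\cite[Theorem 10.3]{Roc}. This gives \textit{(i)}.

Fix $x\in\relint F_u$, and choose $u+\eps_jb_j\in L_j^\circ$ with $\ip{x,u+\eps_jb_j}=\|x\|_{L_j}$. Then
\[
\ip{\cdot,b_j}\le(\|\cdot\|_{L_j}-1)/\eps_j\quad\text{on }F_u,\qquad\text{with equality at }x.
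\]
These linear functions are at most $2$ on $F_u$ and at least $-2$ at a relative interior point, so the sequence $b_j$ is bounded.
Each of its limit points $b$ satisfies $\ip{\cdot,b}\le g_u$ on $F_u$, with equality at $x$.
If $g_u$ is affine, this forces $\ip{\cdot,b}=g_u$.
In the same way, any $y\in\relint G_v$ gives points $v+\eps_ja_j\in L_j$ with $a_j$ bounded, and each limit point $a$ satisfies $\ip{a,\cdot}\le h_v$ on $G_v$, with equality at $y$. This proves \textit{(iii)}.

Now let $(v,u)\in I(K)$. Fix $x_0\in\relint F_u$, $y_0\in\relint G_v$ and $0<\eta<1$, and apply the above to
\[
x=(1-\eta)v+\eta x_0,\qquad y=(1-\eta)u+\eta y_0.
\]
Let $(a,b)$ be a limit point of $(a_j,b_j)$. From $\ip{v+\eps_ja_j,u+\eps_jb_j}\le1$ we get $\ip{a,u}+\ip{v,b}\le0$. Therefore
\[
g_u(x)+h_v(y)=(1-\eta)\bigl(\ip{v,b}+\ip{a,u}\bigr)+\eta\bigl(\ip{x_0,b}+\ip{a,y_0}\bigr)\le4\eta.
\]
Letting $\eta\to0$ gives \textit{(ii)}.
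\end{proof}

We now construct perturbations.
Let $E$ be the Euclidean space of even functions $z:I(K)\to\R$. Let $E_0\subset E$ consist of the functions $z(v,u)=\ip{a_v,u}$ with $a$ odd, and call $z$ \textbf{trivial} if $z(v,u)=\ip{Av,u}$ for a matrix $A$.
For $z\in E$, let $z_u$ be the largest convex function on $F_u$ that takes the value $z(v,u)$ at each vertex $v$. Define $z^v$ on $G_v$ likewise.
These envelopes are maxima of finitely many linear functions. Put
\[
\Phi(z)=\sum_u\int_{F_u}z_u\,d\sigma_K,\qquad\Psi(z)=\sum_v\int_{G_v}z^v\,d\sigma_{K^\circ},
\]
and $\Lambda(z)=-\Phi(z)-\Psi(-z)$.

\begin{lemma}\label{lem:test}
For every $z\in E$ there are symmetric polytopes $L_\eps$ such that, as $\eps\to0^+$, we have $\rho(K,L_\eps)=O(\eps)$ and
\[
\cP(L_\eps)/\cP(K)\le1+n\Lambda(z)\eps+O(\eps^2).
\]
If $z\in E_0$, then $L_\eps$ has no more vertices than $K$. If $d(K,L_\eps)=o(\eps)$, then $z$ is trivial.
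\end{lemma}

\begin{proof}
Write $(-z)^v=\max_{a\in S_v}\ip{a,\cdot}$ with finite sets $S_v=-S_{-v}$, chosen to be singletons when $z\in E_0$. Define
\[
L_\eps=\Conv\{v+\eps a\mid v\in V(K),\ a\in S_v\}.
\]
Clearly $\rho(K,L_\eps)=O(\eps)$, and $\|y\|_{L_\eps^\circ}\ge1+\eps(-z)^v(y)$ for $y\in G_v$. For a fixed $y\in\relint G_v$, this is an equality once $\eps$ is small.

Let $\ip{\cdot,b}$ be one of the linear functions whose maximum is $z_u$, and let $a\in S_v$.
If $v\in F_u$, then $\ip{a,u}\le-z(v,u)$ and $\ip{v,b}\le z(v,u)$, so $\ip{v+\eps a,u+\eps b}\le1+O(\eps^2)$.
If $v\notin F_u$, this inner product is less than $1$ for small $\eps$.
Hence $\|u+\eps b\|_{L_\eps^\circ}\le1+O(\eps^2)$. Taking the maximum over $b$, we get $\|x\|_{L_\eps}\ge1+\eps z_u(x)-O(\eps^2)$ uniformly on $F_u$.
The estimate on $\cP(L_\eps)$ now follows from~\eqref{eq:variation}.

If $d(K,L_\eps)=o(\eps)$, Lemma~\ref{lem:linear} gives $A$ with $\rho((\Id+\eps A)K,L_\eps)=o(\eps)$ along a sequence.
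Comparing support functions at $y\in\relint G_v$ yields $(-z)^v(y)=\ip{Av,y}$, so $z$ is trivial.
\end{proof}

\subsection{Weights and triangulations}

This section describes two sources of dominating weights.
The first is triangulations. Up to scaling, the resulting weights are the vectors that generate the secondary polytope of Gelfand, Kapranov and Zelevinsky~\cite[Chapter 7]{GKZ}.

\begin{lemma}\label{lem:triangulation}
Let $F$ be a facet of $K$.
\begin{enumerate}
\item Weights that dominate $F$ are positive.
\item Triangulate $F$ without new vertices, and let $m_v=\frac1n\sum_{S\ni v}\sigma_K(S)$, where $S$ runs over the maximal simplices. These weights dominate $F$, and equality holds in~\eqref{eq:dominate} exactly when $g$ is affine on each $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \textit{(i)}, take $g=\max(\ell,0)$, where $\ell$ is affine and is positive at exactly one vertex.
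For \textit{(ii)}, bound $g$ on each simplex by its affine interpolant, whose mean is the average of its $n$ vertex values.
\end{proof}

The second source is convex separation.

\begin{lemma}\label{lem:separation}
Let $Z=E$ (respectively $Z=E_0$). If $\Lambda\ge0$ on $Z$, then $K$ is balanced (respectively half-balanced).
If in addition $\Lambda(z)>0$ for every non-trivial $z\in Z$, then $K$ is strictly so, and $K$ is rigid.
\end{lemma}

\begin{proof}
The functions $\Phi$ and $\Psi$ are concave and positively homogeneous. Hence there are compact convex sets $\mathcal A,\mathcal B\subset E$ with
\[
\Phi(z)=\min_{\mu\in\mathcal A}\ip{\mu,z},\qquad\Psi(z)=\min_{\mu\in\mathcal B}\ip{\mu,z}.
\]
We claim that $\mu(\cdot,u)$ dominates $F_u$ when $\mu\in\mathcal A$, and does so strictly when $\mu\in\relint\mathcal A$.
Given a continuous convex $g$ on $F_u$, set $z(v,u)=z(-v,-u)=g(v)$ for $v\in V(F_u)$, and $z=0$ elsewhere. Since $g\le z_u$,
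\[
2\int_{F_u}g\,d\sigma_K\le\Phi(z)\le\ip{\mu,z}=2\sum_v\mu(v,u)g(v).
\]
Suppose equality holds and $\mu\in\relint\mathcal A$. Then $g=z_u$, and $\ip{\cdot,z}$ is constant on $\mathcal A$, so $\Phi(z)+\Phi(-z)=0$.
As $z_u+(-z)_u\le0$, this gives $g=-(-z)_u$. Thus $g$ is also concave, and the claim follows. The same holds for $\mathcal B$ and the facets $G_v$.

Let $\pi$ be the orthogonal projection onto $Z$. The restriction of $\Lambda$ to $Z$ is the support function of $C=\pi(\mathcal B-\mathcal A)$.
If it is nonnegative, then $0\in C$, so there are $\mu\in\mathcal A$ and $\mu'\in\mathcal B$ with $\mu-\mu'\perp Z$.
For $Z=E$ this means $\mu=\mu'$, and $K$ is balanced.
For $Z=E_0$ it means $\sum_u\mu(v,u)u=\sum_u\mu'(v,u)u$ for every $v$. Then $\mu(v,\cdot)$ represents $G_v$, and $K$ is half-balanced.

Assume now the additional hypothesis. For a flex $(a,b)$, the function $z(v,u)=\ip{a_v,u}=-\ip{v,b_u}$ lies in $E_0$ and all of its envelopes are affine. Thus $\Lambda(-z)=-\Lambda(z)$, and both values vanish.
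So $z$ is trivial, $a$ is linear, and $K$ is rigid.
Trivial functions come from flexes, so we also see that $\Lambda(z)=0$ implies $\Lambda(-z)=0$ for $z\in Z$.
In other words, every hyperplane supporting $C$ at $0$ contains $C$. Hence $0\in\relint C=\pi(\relint\mathcal B-\relint\mathcal A)$, by~\cite[Theorem 6.6]{Roc}, and $\mu,\mu'$ may be chosen in the relative interiors.
\end{proof}

\subsection{Products of polytopes}

The following lemma lets us carry examples to higher dimensions.

\begin{lemma}\label{lem:product}
If $K_1\subset\R^{n_1}$ and $K_2\subset\R^{n_2}$ are rigid and strictly balanced, then so is $K=K_1\times K_2$.
\end{lemma}

\begin{proof}
Let $n=n_1+n_2$. The vertices of $K^\circ$ are the points $(u_1,0)$ and $(0,u_2)$ with $u_i\in V(K_i^\circ)$.

Let $(a,b)$ be a flex of $K$. Write $b_{(u_1,0)}=(b'_{u_1},b''_{u_1})$, and let $a'$ be the first component of $a$. Fix $v_2\in V(K_2)$. For $(v_1,u_1)\in I(K_1)$,
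\[
\ip{a'_{(v_1,\pm v_2)},u_1}+\ip{v_1,b'_{u_1}}\pm\ip{v_2,b''_{u_1}}=0.
\]
Adding the two equations shows that $b'$ belongs to a flex of $K_1$, so $b'$ is linear.
Subtracting them shows that the odd function $\alpha(u_1)=\ip{v_2,b''_{u_1}}$ satisfies $\alpha(u_1)=\ip{f_{v_1},u_1}$ on $I(K_1)$, for an even map $f$.
For any $\theta\ne0$, the maps $v_1\mapsto\ip{v_1,\theta}f_{v_1}$ and $u_1\mapsto-\alpha(u_1)\theta$ then form a flex of $K_1$, so $\alpha$ is linear.
As $v_2$ was arbitrary, $b''$ is linear. The same applies to the second factor. Thus $b$ is linear and $K$ is rigid.

Let $\mu_i$ be strictly balancing weights for $K_i$, and let $p_i(v)=\sum_u\mu_i(v,u)=\sigma_{K_i^\circ}(G_v)$. Define
\[
\mu\bigl((v_1,v_2),(u_1,0)\bigr)=\frac{n_1}{n}\,\mu_1(v_1,u_1)\,p_2(v_2),
\]
and symmetrically for $(0,u_2)$.

By polar coordinates in each factor, $\sigma_{K^\circ}$ is the law of $(ty_1,(1-t)y_2)$, where $y_1,y_2,t$ are independent, $y_i$ has law $\sigma_{K_i^\circ}$, and $t$ has the beta distribution with parameters $n_1,n_2$ and mean $n_1/n$.
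For convex $g$ on $G_{(v_1,v_2)}$, integrate the inequality
\[
g(ty_1,(1-t)y_2)\le t\,g(y_1,0)+(1-t)\,g(0,y_2)
\]
and use the domination of $G_{v_1}$ and $G_{v_2}$. This shows that $\mu$ dominates $G_{(v_1,v_2)}$.
In the case of equality, the displayed inequality is an identity and $g(\cdot,0)$, $g(0,\cdot)$ are linear on $G_{v_1}$, $G_{v_2}$. So $g$ is linear.

Next, every continuous convex $h$ on $K_2$ satisfies
\begin{equation}\label{eq:solid}
\frac1{\Vol(K_2)}\int_{K_2}h\le\int h\,d\sigma_{K_2}\le\sum_vp_2(v)h(v),
\end{equation}
and the first inequality is strict unless $h$ is affine. To see this, subtract an affine function so that $h\ge h(0)=0$; then the left side is at most $\frac{n_2}{n_2+1}\int h\,d\sigma_{K_2}$.
On the facet $F_{u_1}\times K_2$, the measure $\sigma_K$ is $n_1/n$ times the product of $\sigma_{K_1}$ and the uniform probability measure on $K_2$.
Applying~\eqref{eq:solid} in the second variable and then~\eqref{eq:dominate} in the first shows that $\mu$ dominates this facet.
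In the case of equality, $g(x_1,\cdot)$ is affine for all $x_1$ and $g(\cdot,v_2)$ is affine for all vertices $v_2$, so $g$ is affine in each variable separately.
Its Hessian is then positive semidefinite with vanishing diagonal blocks, and so it is zero.
The facets $K_1\times F_{u_2}$ are treated in the same way.
\end{proof}

\subsection{Truncated cubes}

In this section we find explicit weights for $Q_n$, where $n\ge4$.
Write $\mathbf 1=(1,\dots,1)$, $w=\mathbf 1/(n-2)$ and $v_j=\mathbf 1-2e_j$.
The vertices of $Q_n$ are the sign vectors other than $\pm\mathbf 1$, and the vertices of $Q_n^\circ$ are $\pm e_1,\dots,\pm e_n,\pm w$.
Every vertex of $Q_n$ lies in $n$ of the facets $F_{\pm e_i}$, and $F_w=\Conv\{v_1,\dots,v_n\}$.
So the non-simple vertices are exactly $\pm v_1,\dots,\pm v_n$.

If $v$ is simple, the cone over $G_v$ has volume $1/n!$.
The facet $G_{v_j}$ is a bipyramid over $\Conv\{e_i\mid i\ne j\}$ with apexes $-e_j$ and $w$. Up to scaling, the only linear relation among its vertices is
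\begin{equation}\label{eq:circuit}
(n-2)w+(-e_j)-\sum_{i\ne j}e_i=0.
\end{equation}
The cones over its two halves have volumes $1/n!$ and $1/((n-2)n!)$, respectively.
Each corner removed from the cube has volume $2^n/n!$, and the cone over $F_w$ has $(n-2)/2$ times that volume. Setting $D=2^n+\frac4{n-2}$, we obtain
\begin{equation}\label{eq:volumes}
\Vol(Q_n)=2^n\Bigl(1-\frac2{n!}\Bigr),\qquad\Vol(Q_n^\circ)=\frac D{n!},\qquad\sigma_{Q_n}(F_w)=\frac{n-2}{2(n!-2)}.
\end{equation}

\begin{proposition}\label{prop:truncated}
For every $n\ge4$, the polytope $Q_n$ is rigid and strictly half-balanced. It is strictly balanced for $n=4,5$, and it is not balanced for $n\ge6$.
\end{proposition}

\begin{proof}
Given a flex, subtract a linear flex so that $b_{e_i}=0$ for all $i$. Every vertex $v$ is incident to one of $\pm e_i$ for each $i$, so $a_v=0$. Thus $Q_n$ is rigid.

Define
\[
q=\frac D{2(n!-2)},\qquad\tau=q-\frac1{(n-2)^2},\qquad\kappa=\frac{n!\,q}{2^{n-1}}>1.
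\]
For $n=4$ we have $(\tau,\kappa)=(\frac7{44},\frac{27}{22})$, and for $n=5$ we have $(\tau,\kappa)=(\frac{16}{531},\frac{125}{118})$.
For $n\ge6$ we have $\tau<0$, that is, $D(n-2)^2<2(n!-2)$. Indeed, at $n=6$ this reads $1040<1436$, and each further step multiplies the left side by less than $4$ and the right side by more than $7$.
In all cases,
\begin{equation}\label{eq:kappa}
\kappa-1-\tau>0.
\end{equation}
Let $\mu=\omega/(nD)$, where $\omega$ is the even function with $\omega(v,u)=1$ for simple $v$, and
\begin{gather*}
\omega(v_j,w)=\frac1{n-2}+(n-2)\tau,\qquad\omega(v_j,-e_j)=1+\tau,\\
\omega(v_j,e_i)=1+\frac1{n-2}-\tau\qquad(i\ne j).
\end{gather*}

\medskip\noindent\emph{Step 1: the facets of $Q_n^\circ$.}
For simple $v$, the simplex $G_v$ has measure $1/D$, and is strictly dominated by Lemma~\ref{lem:triangulation}.
Consider $G_{v_j}$, and regard $\tau$ for a moment as a free parameter.
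The value $\tau=0$ gives the weights of the triangulation into two halves.
By~\eqref{eq:circuit}, varying $\tau$ gives exactly the weights that represent $G_{v_j}$.
The triangulation into $n-1$ simplices around the segment $[-e_j,w]$ corresponds to $\tau=\frac1{n-2}$, as one sees from the weight of $-e_j$.
A function that is affine on the simplices of both triangulations is affine.
Hence the domination is strict when $0<\tau<\frac1{n-2}$, which is the case for $n=4,5$.

\medskip\noindent\emph{Step 2: the facet $F_w$.}
By~\eqref{eq:volumes}, $\omega(v_j,w)=(n-2)q=D\,\sigma_{Q_n}(F_w)$. So $\mu$ strictly dominates the simplex $F_w$, and no other weights represent it.
On the other hand, testing~\eqref{eq:dominate} on $G_{v_j}$ with $g(y)=\max(y_j,0)$ shows that any dominating weights give $w$ at least $\frac1{nD(n-2)}$.
For $n\ge6$ we have $\tau<0$, so these requirements conflict and $Q_n$ is not balanced.

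\medskip\noindent\emph{Step 3: the weights represent $F_{e_n}$.}
By symmetry, it remains to show that $\mu$ strictly dominates $F_{e_n}$.
Put $m=n-1\ge3$. In the coordinates $p_i=(1-x_i)/2$, this facet becomes
\[
F=\{p\in[0,1]^m\mid t(p)\ge1\},\qquad t(p)=p_1+\dots+p_m,
\]
and $nD\,\sigma_{Q_n}$ becomes Lebesgue measure multiplied by
\[
2^m\kappa=n!\,q=2^m+\frac2{m-1}+2q.
\]
The weight $\omega$ of a vertex is $1+\frac1{m-1}-\tau$ if $t=1$, it is $1$ if $1<t<m$, and it is $1+\tau$ if $t=m$.
Define
\[
\Delta(g)=2^m\kappa\int_Fg(p)\,dp-\sum_{p\in V(F)}\omega(p)g(p),\qquad S_j=\sum_{k=0}^m\binom mk(k-j)_+.
\]
The total weight is
\[
2^m+\frac1{m-1}-(m-1)\tau=n!\,q-nq=n!\,q\Bigl(1-\frac1{m!}\Bigr),
\]
so $\Delta(1)=0$. Since $S_1=2^m(\frac m2-1)+1$, we also have
\begin{equation}\label{eq:moment}
\sum_p\omega(p)(t(p)-1)=S_1+(m-1)\tau=n!\,q\Bigl(\frac m2-1\Bigr)+q.
\end{equation}
As $\int_F(t-1)=\frac m2-1+\frac1{n!}$, this gives $\Delta(t-1)=0$.
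The functional $\Delta$ is invariant under permutations of the coordinates, so it vanishes on all affine functions.

\medskip\noindent\emph{Step 4: strict domination.}
Let $g$ be continuous, convex and not affine. We must show that $\Delta(g)<0$.
An average of convex functions is affine only if each of them is, so we may assume that $g$ is invariant under permutations.
Let $g_k$ be its value at the vertices with $t=k$.
After subtracting $g_1+(t-1)\min_{k\ge2}\frac{g_k-g_1}{k-1}$, we have $g_1=0$, all $g_k\ge0$, and $g_r=0$ for some $2\le r\le m$.
If all the $g_k$ vanish, then $g\le0$ and $g\not\equiv0$, so $\Delta(g)<0$. Assume they do not.

Put $g_0=0$ and $\delta_j=g_{j-1}-2g_j+g_{j+1}$ for $1\le j\le m-1$, so that $g_k=\sum_j\delta_j(k-j)_+$. The equation $g_r=0$ reads
\begin{equation}\label{eq:delta}
\delta_1=-\sum_{j=2}^{m-1}\theta_j\delta_j,\qquad\text{where}\quad0\le\theta_j=\frac{(r-j)_+}{r-1}\le\frac{m-j}{m-1}.
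\end{equation}
In particular, $\delta_j\ne0$ for some $j\ge2$.

The function $\max(g,0)$ is convex, nonnegative, and zero on $F\cap\{t=1\}$. Its extension by zero, $\tilde g$, is therefore convex on $[0,1]^m$, and has vertex values $g_k$.
By convexity in each of $p_3,\dots,p_m$, its integral is at most the average of its integrals over the $2^{m-2}$ squares on which these coordinates are $0$ or $1$.
Exactly $\binom{m-2}{j-1}$ of the squares have corner values $g_{j-1},g_j,g_j,g_{j+1}$.
Interpolating on the two triangulations of such a square bounds its integral by each of the numbers $\frac14(g_{j-1}+2g_j+g_{j+1})\pm\frac1{12}\delta_j$. Hence
\[
2^m\int_Fg\le2^m\int_{[0,1]^m}\tilde g\le\sum_k\binom mkg_k-\frac13\sum_{j=1}^{m-1}\binom{m-2}{j-1}|\delta_j|.
\]
Since $\sum_p\omega(p)g(p)=\sum_k\binom mkg_k+\tau g_m$, it follows that
\[
\Delta(g)\le\sum_{j=1}^{m-1}\left(c_j\delta_j-\frac\kappa3\binom{m-2}{j-1}|\delta_j|\right),\qquad c_j=(\kappa-1)S_j-\tau(m-j).
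\]
Using $\delta_1=g_2\ge0$ and~\eqref{eq:delta}, this becomes
\begin{equation}\label{eq:final}
\Delta(g)\le\sum_{j=2}^{m-1}\left(\Bigl(c_j-\bigl(c_1-\tfrac\kappa3\bigr)\theta_j\Bigr)\delta_j-\frac\kappa3\binom{m-2}{j-1}|\delta_j|\right).
\end{equation}

By~\eqref{eq:moment}, $c_1=\kappa-q=\kappa(1-2^m/n!)$. This equals $2\kappa/3$ for $m=3$, and lies between $2\kappa/3$ and $\kappa$ for $m\ge4$. In both cases $\kappa/3<c_1\le(m-1)\kappa/3$.
The sequence $c_1,\dots,c_m$ has positive second differences $(\kappa-1)\binom mj$. Moreover $c_m=0$, and $c_{m-1}>0$ by~\eqref{eq:kappa}.
So for $2\le j\le m-1$, the number $c_j$ lies in the interval $\bigl[0,c_1\frac{m-j}{m-1}\bigr)$. By~\eqref{eq:delta}, so does $(c_1-\frac\kappa3)\theta_j$. Therefore
\[
\Bigl|c_j-\bigl(c_1-\tfrac\kappa3\bigr)\theta_j\Bigr|<c_1\frac{m-j}{m-1}\le\frac\kappa3(m-j)\le\frac\kappa3\binom{m-2}{j-1}.
\]
As $\delta_j\ne0$ for some $j\ge2$, inequality~\eqref{eq:final} gives $\Delta(g)<0$.
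\end{proof}

\section{Proofs of Theorems~\ref{thm:structure}, \ref{thm:examples} and~\ref{thm:criterion}}\label{sec:proofs}

Theorem~\ref{thm:structure} relies on two known results.
The first concerns shadow systems, which are families $P_t=\Conv\{x+t\alpha(x)\theta\mid x\in X\}$ with $\theta\ne0$, $X\subset\R^n$ bounded and $\alpha:X\to\R$ bounded.
Its convexity statement is due to Campi and Gronchi, and its equality case to Meyer and Reisner.

\begin{proposition}[{\cite{CG}, \cite[Proposition 7]{MR}}]\label{prop:shadow}
Let $P_t$, $|t|\le c$, be a shadow system of symmetric convex bodies in the direction $\theta$. Then $t\mapsto\Vol(P_t^\circ)^{-1}$ is convex.
If this function and $t\mapsto\Vol(P_t)$ are both affine, then there is an affine function $\ell:\R^n\to\R$ such that each $P_t$ is the image of $P_0$ under $x\mapsto x+t\ell(x)\theta$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 2.2 and Corollary 2.8]{Gub}}]\label{prop:lattice}
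If the vertices of a full-dimensional polytope are moved sufficiently little, and the vertices of each facet remain in a hyperplane, then the face lattice does not change.
If the polytope is symmetric and only one pair of vertices $\pm x$ is moved in this way, then the volume is an affine function of $x$.
\end{proposition}

The deformation used below is Guberman's. In~\cite{Gub} it is restricted to directions that preserve the volume of the dual body, in order to produce a singular point of a floating body, and this restriction costs one dimension.
We avoid it by applying Proposition~\ref{prop:shadow} directly, in the manner of~\cite{FMZ,CLXX1,CLXX2}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We use induction on $n$. For $n=1$, case \textit{(ii)} holds.
Let $n\ge2$, and suppose that \textit{(i)} fails for a facet $F_u$. Then some $\theta\ne0$ is orthogonal to all the non-simple vertices of $F_u$. Consider the shadow system
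\[
P_t=\Conv\bigl((V(K^\circ)\setminus\{\pm u\})\cup\{\pm(u+t\theta)\}\bigr).
\]
Every facet $G_v$ containing $u$ or $-u$ is a simplex or is parallel to $\theta$.
By Proposition~\ref{prop:lattice}, for small $|t|$ the polytope $P_t^\circ$ is combinatorially equivalent to $K$, and $\Vol(P_t)$ is affine in $t$. Local minimality gives
\[
\Vol(P_t^\circ)^{-1}\le\Vol(P_t)/\cP(K),
\]
with equality at $t=0$. A convex function that lies below an affine function and meets it at an interior point coincides with it.
So the equality case of Proposition~\ref{prop:shadow} applies.

The map $x\mapsto x+t\ell(x)\theta$ takes vertices to vertices and tends to the identity as $t\to0$. Thus $\ell(\pm u)=\pm1$, and $\ell$ vanishes at all the other vertices of $K^\circ$. In particular, $\ell$ is linear.
After a linear change of coordinates, $u=e_n$ and the other vertices lie in $\R^{n-1}$, so that
\[
K=L\times[-1,1],\qquad F_u=L\times\{1\}.
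\]
Since $\cP(L'\times[-1,1])=\frac4n\cP(L')$ for every symmetric $L'$, the polytope $L$ satisfies the hypothesis of the theorem in $\R^{n-1}$.
If $L$ were not a linear image of the cube, it would have linearly independent non-simple vertices $x_1,\dots,x_{n-1}$.
The points $(\pm x_i,1)$ would then be non-simple vertices of $K$ that lie in $F_u$ and span $\R^n$, contrary to the choice of $\theta$.
Hence $L$ is a linear image of the cube, and so is $K$.
\end{proof}

We turn to the criterion, from which Theorem~\ref{thm:examples} will follow.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We prove both parts together, taking $Z=E$ in part \textit{(i)} and $Z=E_0$ in part \textit{(ii)}.

\medskip\noindent\emph{Sufficiency.}
Let $K$ be rigid and strictly balanced (respectively, strictly half-balanced), with weights $\mu$.
If~\eqref{eq:sharp} fails for every $c$ and every neighborhood, there are bodies $L_j$ in the class with $\eps_j=d(K,L_j)\to0$ and $\cP(L_j)<(1+\eps_j/j)\cP(K)$.
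This inequality forces $\eps_j>0$. Replacing $L_j$ by a linear image, we may assume that $\rho(K,L_j)=\eps_j$. Let $g_u$ and $h_v$ be given by Lemma~\ref{lem:limits}.

In part \textit{(ii)}, each $h_v$ is affine. Indeed, for large $j$ the polytope $L_j$ has exactly one vertex $v^{(j)}$ near each of the $l$ vertices $v$ of $K$, and no others. For each $y\in\relint G_v$ we then eventually have $\|y\|_{L_j^\circ}=\ip{v^{(j)},y}$.

In both parts,~\eqref{eq:variation}, bounded convergence and Lemma~\ref{lem:limits}\textit{(ii)} now give
\begin{align*}
0&\le\sum_u\int_{F_u}g_u\,d\sigma_K+\sum_v\int_{G_v}h_v\,d\sigma_{K^\circ}\\
&\le\sum_{(v,u)\in I(K)}\mu(v,u)\bigl(g_u(v)+h_v(u)\bigr)\le0,
\end{align*}
where $\mu>0$ by Lemma~\ref{lem:triangulation}. So equality holds throughout.
By strictness, $g_u=\ip{\cdot,b_u}$ and $h_v=\ip{a_v,\cdot}$ for some vectors $b_u$ and $a_v$. These depend oddly on $u$ and $v$, since the $L_j$ are symmetric.
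By positivity of $\mu$, the pair $(a,b)$ is a flex. Rigidity gives $a_v=Av$ and $b_u=-A^Tu$.

Let $L_j'=(\Id+\eps_jA)^{-1}L_j$, whose dual is $(\Id+\eps_jA^T)L_j^\circ$.
By Lemma~\ref{lem:limits}\textit{(iii)}, $L_j'$ contains a point $v+o(\eps_j)$ for each $v\in V(K)$, and $(L_j')^\circ$ contains a point $u+o(\eps_j)$ for each $u\in V(K^\circ)$. Hence
\[
K\subset(1+o(\eps_j))L_j',\qquad K^\circ\subset(1+o(\eps_j))(L_j')^\circ.
\]
This means $\eps_j=d(K,L_j)\le\rho(K,L_j')=o(\eps_j)$, a contradiction.

\medskip\noindent\emph{Necessity for polytopes.}
If the polytope $K$ is a local minimizer, then $\Lambda\ge0$ on $Z$ by Lemma~\ref{lem:test}.
If it is sharp, and $z\in Z$ satisfies $\Lambda(z)=0$, then~\eqref{eq:sharp} and the same lemma give $d(K,L_\eps)=O(\eps^2)$, so $z$ is trivial.
All the required conclusions follow from Lemma~\ref{lem:separation}.

\medskip\noindent\emph{A sharp local minimizer is a polytope.}
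Suppose that $K$ satisfies~\eqref{eq:sharp} among all symmetric convex bodies and is not a polytope.
Then the gradient of $\|\cdot\|_K$ takes infinitely many values.
Choose points of differentiability $x_1,x_2,\ldots\in\partial K$ whose gradients $y_i$ are distinct even up to sign.
The faces $X_i=\{x\in K\mid\ip{x,y_i}=1\}$ overlap in $\sigma_K$-null sets, so $\sigma_K(X_i)\to0$.
Let $N=n^2+1$, and fix $\eta>0$ with $3n\eta/c<1/N$. After discarding some points, we have $\sigma_K(X_i)\le\eta$ for $1\le i\le N$.

Fix $i\le N$ and let $L_\eps=\Conv(K\cup\{\pm(1+\eps)x_i\})$, so that $K\subset L_\eps\subset(1+\eps)K$.
Let $x\in\partial K$ lie outside $\pm X_i$, and choose $y\in K^\circ$ with $\ip{x,y}=1$.
Then $y\ne\pm y_i$, so $|\ip{x_i,y}|<1$ by differentiability at $x_i$. Thus $y\in L_\eps^\circ$ and $\|x\|_{L_\eps}=1$ for small $\eps$.
By dominated convergence, $\Vol(L_\eps)/\Vol(K)\le1+2n\eta\eps+o(\eps)$.
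Since $L_\eps^\circ\subset K^\circ$, inequality~\eqref{eq:sharp} gives $d(K,L_\eps)\le3n\eta\eps/c$ for small $\eps$.

Let $A_i$ be the matrix that Lemma~\ref{lem:linear} provides along a sequence $\eps\to0$. With $\delta_{ik}$ the Kronecker symbol, we have for $k\le N$
\[
\|x_k\|_{L_\eps}=1-\eps\delta_{ik}+o(\eps),\qquad\|x_k\|_{(\Id+\eps A_i)K}=1-\eps\ip{A_ix_k,y_k}+o(\eps).
\]
Therefore $|\ip{A_ix_k,y_k}-\delta_{ik}|\le3n\eta/c<1/N$, and the $N\times N$ matrix $(\ip{A_ix_k,y_k})_{i,k}$ is invertible.
But its rows are linearly dependent, because $A_1,\dots,A_N$ lie in a space of dimension $n^2<N$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The statements about local minimality in \textit{(i)} and \textit{(ii)} follow from Proposition~\ref{prop:truncated} and Theorem~\ref{thm:criterion}.
The non-simple vertices in $F_w$ are $v_1,\dots,v_n$, and those in $F_{e_i}$ are $-v_i$ and the $v_j$ with $j\ne i$.
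By~\eqref{eq:volumes},
\[
\frac{n!}{4^n}\cP(Q_n)=\Bigl(1-\frac2{n!}\Bigr)\Bigl(1+\frac{4}{2^n(n-2)}\Bigr).
\]
This exceeds $1$ exactly when $n!-2>2^{n-1}(n-2)$, which holds for all $n\ge4$ by induction. For $n=4$ it equals $33/32$, so $\cP(Q_4)=11$.

The segment $[-1,1]$ is rigid and strictly balanced, with $\mu=\frac12$.
Part \textit{(iii)} therefore follows from Proposition~\ref{prop:truncated}, Lemma~\ref{lem:product}, Theorem~\ref{thm:criterion} and the multiplicativity of $n!\,\cP/4^n$.
\end{proof}

Being rigid and strictly balanced is a self-dual property. Consequently, every polytope built from segments, $Q_4$ and $Q_5$ by products and duality is a sharp local minimizer among all symmetric convex bodies. Using segments alone recovers Kim's theorem~\cite{Kim}.
The hypothesis of Theorem~\ref{thm:structure} is self-dual as well. Applying that theorem to both $K$ and $K^\circ$ gives the following improvement of~\cite[Theorem 3.2]{Gub}.

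\begin{theorem}
Let $K\subset\R^n$ be a symmetric polytope which is a local minimizer among the symmetric polytopes combinatorially equivalent to it. Then one of the following holds:
\begin{enumerate}
\item Each facet of $K$ contains $n$ affinely independent non-simple vertices, and each vertex of $K$ lies in $n$ facets that are not simplices and whose normals are linearly independent.
\item $K$ is a linear image of the cube.
\item $K$ is a linear image of the cross-polytope.
\end{enumerate}
\end{theorem}

\end{document}
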